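\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Phase Macromodels of Any Order for Synchronized Systems of Coupled Oscillators, and the Number of States They Require}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locked group of $N$ oscillators, driven by an input of size $\eps$, can be replaced to first order by one scalar phase equation. We determine how many states it takes to do better. For analytic, uniformly stable groups and every $k\ge2$, we construct a macromodel with $O(\log^{\lceil 2k/3\rceil}(1/\eps))$ states, whatever the value of $N$, whose output error is $O(\eps^k)$ over times of order $1/\eps$. The error bound survives the weak interconnection of any number of groups. The exponent $\lceil 2k/3\rceil$ is optimal: for some groups, every macromodel with continuous states, however nonlinear, needs that many states up to a power of $\log\log(1/\eps)$.
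\end{abstract}

\section{PRC/PPV Macromodels of Locked Groups}

Let each of $N$ oscillators be described by its phase response curve (PRC), or perturbation projection vector (PPV), $p_i$ \cite{Winfree,DMR}. The phases then obey the coupled phase system (CPS) of \cite{Roy},
\begin{equation}\label{cps0}
\dot\phi_i=f_i+f_i\,p_i^T(\phi_i)\Big(a_i(t)+\sum_{j\ne i}b_{ij}(\phi_j)\Big),\qquad i=1,\dots,N,
\end{equation}
with $p_i$ and $b_{ij}$ vector-valued and $1$-periodic. If the external inputs $a_i$ are fixed multiples of a signal $a(t)$ with $|a|\le\eps$, this takes the form
\begin{equation}\label{cps}
\dot\phi=g(\phi)+a(t)\,b(\phi),\qquad\phi\in\R^N.
\end{equation}
Suppose that the unforced group has a stable locked solution $\phi^*(t)$. The main result of \cite{Roy} is that $\phi(t)$ stays close to $\phi^*(\hat\theta(t))$, where
\begin{equation}\label{ppv}
\dot{\hat\theta}=1+a(t)\,v_1^T(\hat\theta)\,b(\phi^*(\hat\theta))
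\end{equation}
and $v_1$ is the periodic adjoint solution along $\phi^*$.

Collective phase responses of this kind were also derived in \cite{Kawamura,Kori} and extended to general networks in \cite{Nakao}. Their dependence on the network is estimated in \cite{Maiale}. Higher accuracy is usually sought by adding isostable amplitude variables, to second order \cite{WE}, to any order \cite{Wilson}, and for networks \cite{MZN}. There are $N-1$ such variables, and one keeps a few slow ones on the premise that the others decay quickly. For stable systems in general, finite-dimensional approximants are known to exist \cite{BC}, and their description length has been measured by metric entropy \cite{Zames,PHB}. To our knowledge, none of this work determines how many states an accuracy of $\eps^k$ requires uniformly in $N$.

We show that the number is
\[
\big(\log(1/\eps)\big)^{\gamma+o(1)},\qquad\gamma=\lceil 2k/3\rceil\qquad(k\ge2).
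\]
Theorem~\ref{upper} constructs the macromodel; its case $k=1$ is \eqref{ppv}. Theorem~\ref{lower} gives the lower bound, already for systems of the form \eqref{cps0} with one input and one observed phase.

\section{Derivation of the Order-$k$ Macromodel}

\subsection{Standing assumption}

We write $\|\cdot\|$ for the maximum norm and its induced operator norm. The output of the group is $y=H(\phi)$, where $H$ is either $h(\phi)$ or $\phi_i+h(\phi)$, with $h$ periodic. This covers individual phases, output waveforms and mean fields. The group starts at $\phi^*(0)$, and inputs need only be measurable.

\begin{assumption}\label{ass}
For some $M\ge1$:
\begin{enumerate}
\item $g$, $b$ and $h$ are real, $1$-periodic in each $\phi_i$, and extend holomorphically to $\|\Imag\phi\|<1/M$ with norm at most $M$.
\item The unforced solution satisfies $\phi_i^*(t+T^*)=\phi_i^*(t)+1$ for all $i$, with $1/M\le T^*\le M$.
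\item Put $u_1=\dot\phi^*$ and $J=Dg(\phi^*)$, and let $\Phi$ be the transition matrix of $J(t)$. A $T^*$-periodic solution of $\dot v_1=-J^Tv_1$ satisfies $v_1^Tu_1=1$, $\|v_1\|_{\ell^1}\le M$ and
\[
\|\Phi(t,s)-u_1(t)v_1^T(s)\|\le Me^{-(t-s)/M}\qquad(t\ge s).
\]
\end{enumerate}
\end{assumption}

Any analytic locked group satisfies this for some $M$ if its Floquet multipliers, apart from a simple multiplier $1$, lie inside the unit circle.

One $M$ can also serve for all $N$. Take all-to-all coupling $N^{-1}\sum_j\Gamma_{ij}(\phi_j-\phi_i)$, with uniform bounds in items 1 and 2, and a rigidly rotating state at which all slopes $\Gamma_{ij}'$ are at least $c>0$. Then $J$ generates a Markov chain with all rates at least $c/N$, so the norm in item 3 is at most $2e^{-c(t-s)}$.

Below, $C$ and all implied constants depend only on $M$ and $k$, and $\eps$ is small in terms of $M$ and $k$. Cauchy estimates are applied along complex lines, so they never involve $N$. Rescaling time changes only $M$, so we take $T^*=1$. Put $\lambda=1/M$ and $\kappa=\lambda/4$.

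We treat one input and one output. With any fixed number of each, every integration variable below carries an input label and every output has its own readout, which changes only the constants.

\subsection{The PPV equation does not track the phase for all time}

Theorem~1 of \cite{Roy} asserts that $\phi-\phi^*(\hat\theta)$ remains bounded for all $t$. This needs to be qualified.

\begin{lemma}\label{drift}
There is a locked CPS with $N=2$ for which $\phi-\phi^*(\hat\theta)$ is unbounded under every constant input $a=\eps\in(0,1)$.
\end{lemma}
\begin{IEEEproof}
With $s=\sin2\pi(\phi_2-\phi_1)$, take $\dot\phi_1=1+s^2$ and $\dot\phi_2=1+s^2-s+a$. Then $\phi^*=(t,t)^T$, $v_1=(1,0)^T$ and $b=(0,1)^T$, so $\hat\theta=t$. But $s\to\eps$, so $\phi_1-t\sim\eps^2t$.
\end{IEEEproof}

We therefore measure errors on the time scale $1/\eps$, over which the input can shift the phase by a full cycle. We also give an all-time statement in terms of a small error in frequency.

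\subsection{Phase and deviation coordinates}

The asymptotic phase is classical \cite{Guck}. We rederive it because we need bounds that do not depend on $N$.

\begin{lemma}\label{coords}
There are $\rho\in[1/C,1]$ and maps $Z,F,B,Y$, holomorphic for $|\Imag\theta|<\rho$, $\|x\|<\rho$, with the following properties.
\begin{enumerate}
\item $Z$, $F$, $B$ and $Y(\theta,x)-Y(\theta,0)$ are $1$-periodic in $\theta$ and bounded by $C$.
\item $Z(\theta,0)=v_1^T(\theta)b(\phi^*(\theta))$ and $Y(\theta,0)=H(\phi^*(\theta))$.
\item $F=A(\theta)x+O(\|x\|^2)$, and the transition matrix of $A$ has norm at most $Ce^{-\lambda(t-s)}$.
\item If $|a|\le\eps$, the asymptotic phase $\theta(t)$ of $\phi(t)$ and the output are given by
\begin{equation}\label{nf}
\dot\theta=1+aZ(\theta,x),\qquad\dot x=F(\theta,x)+aB(\theta,x),\qquad y=Y(\theta,x),
\end{equation}
with $\theta(0)=0$ and $x(0)=0$. For all $t\ge0$, $\|x\|+\|\phi-\phi^*(\theta)\|\le C\eps$.
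\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Both $\phi^*$ and $v_1$ solve holomorphic equations, so they extend to a strip of width $1/C$ with $\|u_1\|+\|v_1\|_{\ell^1}\le C$. Introduce a redundant variable by writing $\phi=\phi^*(\vartheta)+x$, where
\[
\dot\vartheta=1+\lambda v_1^T(\vartheta)x,\qquad
\dot x=g(\phi^*(\vartheta)+x)-\dot\vartheta\,u_1(\vartheta)+a\,b(\phi^*(\vartheta)+x).
\]
Every solution of this pair gives a solution of \eqref{cps}. For $a=0$ the second right-hand side is $A(\vartheta)x+O(\|x\|^2)$, with $A=J-\lambda u_1v_1^T$. Differentiation shows that the transition matrix of $A$ is
\[
\big[\Phi(t,s)-u_1(t)v_1^T(s)\big]+e^{-\lambda(t-s)}u_1(t)v_1^T(s),
\]
which has the bound in item 3.

Set $a=0$, take complex initial data with $|\Imag\vartheta_0|,\|x_0\|<\rho$, and put $s=\Real\vartheta_0$. As long as $|\vartheta(t)-s-t|+\|x(t)\|\le\rho'$, we have $\|\dot x-A(s+t)x\|\le C\rho'\|x\|$. For small $\rho'$, Gronwall's inequality gives
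\[
\|x(t)\|\le C\|x_0\|e^{-\lambda t/2},\qquad|\vartheta(t)-\vartheta_0-t|\le C\|x_0\|.
\]
Taking $\rho$ much smaller than $\rho'$ makes these bounds valid for all $t\ge0$.

Hence the asymptotic phase $\Theta(\vartheta_0,x_0)=\lim(\vartheta(t)-t)$ is holomorphic and grows at unit rate along unforced solutions. The difference $\Theta-\vartheta$ is periodic and is $O(\|x\|)$. In the linearized system $v_1^Tx$ decays like $e^{-\lambda t}$, so $D_x\Theta(\vartheta,0)=v_1^T(\vartheta)$. Since $\partial_\vartheta\Theta=1+O(\|x\|)$, after shrinking $\rho$ we can solve $\theta=\Theta(\vartheta,x)$ for $\vartheta=\theta+O(\|x\|)$. This gives \eqref{nf}, with $Z=D_x\Theta\,b$, and items 1--3.

While $\|x\|<\rho$ we have $|\dot\theta-1|\le1/2$, so $\theta$ can serve as the time variable. Put $w=a/\dot\theta$. Then $|w|\le2\eps$ and $1/\dot\theta=1-wZ$, so
\begin{equation}\label{thetatime}
\frac{dx}{d\theta}=F(\theta,x)+w\,G(\theta,x),\qquad G=B-ZF.
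\end{equation}
Variation of constants gives $\sup\|x\|\le C\eps+C\sup\|x\|^2$ on every initial interval. By continuity, $\|x\|\le C\eps$ for all time.
\end{IEEEproof}

\subsection{Volterra expansion with phase as the time variable}

Equation \eqref{thetatime} is periodic, stable and affine in $w$, so its Volterra series has no secular terms. We derive the series as in \cite{LK}. Let $R$ stand for $Z$ or $Y$.

\begin{lemma}\label{volterra}
Along \eqref{thetatime}, $R(\theta,x(\theta))=V_R(\theta)+O(\eps^k)$ uniformly in $\theta\ge0$, where
\begin{equation}\label{V}
V_R(\theta)=R(\theta,0)+\sum_{i=1}^{k-1}\int_{0<s_1<\dots<s_i<\theta}K_i(s_1,\dots,s_i,\theta)\prod_{l=1}^iw(s_l)\,ds.
\end{equation}
After shrinking $\rho$, each $K_i(s_1,\dots,s_{i+1})$ is holomorphic for $|\Imag s_l|<\rho$, $\Real(s_{l+1}-s_l)>-\rho$. It is unchanged when $1$ is added to all its arguments, and
\begin{equation}\label{decay}
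|K_i|\le Ce^{-2\kappa\Real(s_{i+1}-s_1)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $S_{s',s}$ be the flow of $dx/d\theta=F$ from $s$ to $s'$. For complex times, integrate along the path $s\to\Real s\to\Real s'\to s'$. The vertical pieces and any backward piece have length less than $\rho$, so they cost a constant factor. Thus, for small $x$, the flow is holomorphic in all its variables and
\[
\|S_{s',s}x\|\le C\|x\|e^{-2\kappa\Real(s'-s)}.
\]
For any smooth $f$, differentiating $f(S_{s',s}x(s))$ in $s$ gives
\[
f(x(s'))=f(0)+\int_0^{s'}w(s)\,D(f\circ S_{s',s})(x(s))\,G(s,x(s))\,ds.
\]
Define $R_0(x;s)=R(s,x)$ and
\[
R_i(x;s_1,\dots,s_{i+1})=D_x\big[R_{i-1}(S_{s_2,s_1}x;s_2,\dots,s_{i+1})\big]\,G(s_1,x).
\]
Apply the identity $k$ times. This yields \eqref{V} with $K_i=R_i(0;\cdot)$, plus a $k$-fold integral of $R_k(x(s_1);\cdot)\prod w(s_l)$.

By induction, $R_i$ obeys \eqref{decay} on a ball of radius $1/C$. Indeed, on a smaller ball, Cauchy's estimate bounds $DR_{i-1}$ by $Ce^{-2\kappa\Real(s_{i+1}-s_2)}$ and $DS_{s_2,s_1}$ by $Ce^{-2\kappa\Real(s_2-s_1)}$. The remainder is therefore $O(\eps^k)$. Periodicity is inherited from $F$, $G$ and $D_xR$.
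\end{IEEEproof}

\subsection{Replacing the kernels by sums of exponentials}

For $k\ge2$, fix
\[
p=\gamma-1,\qquad L=\lceil(k+1)\log(1/\eps)\rceil,\qquad T=\lceil L/\kappa\rceil.
\]
Then $1\le p\le k-1$, and any fixed power of $L$ times $e^{-L}$ is $O(\eps^k)$. We regard $K_i$ as a function of the gaps $\tau_l=s_{l+1}-s_l$ and of the single time $s_q$, where $q=\min(i,p)+1$.

\begin{lemma}\label{expsum}
There is a set of $O(L^2)$ poles $\mu$, with $\Real\mu=\kappa$ and $|\mu|\le CL$, and there are smooth $1$-periodic functions $c_{\mu_1\dots\mu_i}$ bounded by $C$, such that
\[
\hat K_i=\sum_{\mu_1,\dots,\mu_i}c_{\mu_1\dots\mu_i}(s_q)\prod_{l=1}^ie^{-\mu_l\tau_l}
\quad\text{satisfies}\quad
\int_{[0,\infty)^i}\sup_{s_q}|K_i-\hat K_i|\,d\tau\le C\eps^k.
\]
\end{lemma}
\begin{IEEEproof}
Fix $s_q$ and put $f=K_i\,e^{\kappa\sum\tau_l}$. By Cauchy's estimate, $|\partial_{\tau_l}^nf|\le C(CL)^n$ for $n\le L$ when all gaps are at least $-\rho/2$.

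We use an Ehrenpreis cutoff \cite[Ch.~1]{Hor}. Let $\chi$ be the indicator of $[-\rho/4,T+\rho/4]$ convolved with $L+1$ centred box kernels of width $\rho/(2L+2)$. Then $\chi=1$ on $[0,T]$, $\chi=0$ outside $[-\rho/2,T+\rho/2]$, and $|\chi^{(n)}|\le(CL)^n$ for $n\le L$.

Expand $f\prod_l\chi(\tau_l)$ in a Fourier series of period $T+1$ in each variable. The coefficients are bounded by $C$ and are smooth and periodic in $s_q$. Integrating by parts $L$ times bounds the coefficient at angular frequency $\omega$ by $C(C_1L/\|\omega\|)^L$. Keep the terms with $\|\omega\|\le eC_1L$, which leaves $O(LT)=O(L^2)$ frequencies per variable. The discarded coefficients sum to at most $CL^{2i}e^{-L}$ in absolute value. In particular, the truncated series is bounded by $C$ everywhere.

Multiply the truncated series by $e^{-\kappa\sum\tau_l}$ to obtain $\hat K_i$. The error is at most $CL^{2i}e^{-L}e^{-\kappa\sum\tau_l}$ on $[0,T]^i$, and at most $Ce^{-\kappa\sum\tau_l}$ elsewhere. Integration proves the lemma.
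\end{IEEEproof}

\subsection{Storing the recent input}

The terms of degree $i\le p$ are now combinations of
\[
X_{\mu_1\dots\mu_i}(\theta)=\int_{0<s_1<\dots<s_i<\theta}\prod_{l=1}^ie^{-\mu_l(s_{l+1}-s_l)}w(s_l)\,ds,\qquad s_{i+1}=\theta.
\]
There are about $L^{2p}$ of these, but they are approximately polynomials in only $O(L^{p+1})$ variables. The reason is that an iterated integral factors over consecutive intervals, which is Chen's identity \cite{Chen}.

\begin{lemma}\label{store}
There is a smooth system with $O(L^{p+1})$ states $z$, affine in $w$ and started at $z=0$, with smooth readouts $\hat X_{\mu_1\dots\mu_i}(\theta,z)$ such that
\[
|X_{\mu_1\dots\mu_i}-\hat X_{\mu_1\dots\mu_i}|\le CL^pe^{-L}
\]
for all $i\le p$, all $\theta\ge0$ and all $|w|\le1$.
\end{lemma}
\begin{IEEEproof}
Sort the domain of integration by the cycles $\nu_l=\lfloor s_l\rfloor$. With $\mu_0=0$, the kernel equals
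\begin{equation}\label{split}
\Big[e^{-\mu_i\theta}\prod_le^{(\mu_l-\mu_{l-1})\nu_l}\Big]\prod_le^{(\mu_l-\mu_{l-1})(s_l-\nu_l)}.
\end{equation}
So $X$ is a sum, over $\nu_1\le\dots\le\nu_i$, of the bracket times a product of iterated integrals, one for each distinct cycle.

Multiply each term by $\prod_l\chi_0(\theta-\nu_l)$, where $\chi_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,T+1]$, and is supported in $(-1,T+2)$. This affects only the region $\theta-s_1>T$, and so changes $X$ by $O(T^pe^{-\kappa T})$.

In the $O(T^p)$ remaining terms, the bracket and each remaining factor in \eqref{split} are bounded by $C$. Since $|\mu_l-\mu_{l-1}|\le CL$, each such factor is within $e^{-L}$ of its Taylor polynomial of degree $C_2L$ in $s_l-\nu_l$. Hence, up to $O(L^pe^{-L})$, $X$ is a polynomial in the moments
\[
I^\nu_{d_1\dots d_i}(\theta)=\int_{\nu<s_1<\dots<s_i<\min(\theta,\nu+1)}\prod_l(s_l-\nu)^{d_l}w(s_l)\,ds,\qquad i\le p,\quad d_l\le C_2L,
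\]
of the cycles with $-1<\theta-\nu<T+2$. Here $w=0$ for negative phases. The coefficients are smooth functions of the differences $\theta-\nu_l$.

Store these moments in $P=T+4$ registers of $O(L^p)$ states each, used cyclically. For $\nu\le\theta<\nu+P$, register $\nu\bmod P$ obeys
\[
\frac{dz_{d_1\dots d_i}}{d\theta}=w\,\chi_1(\theta-\nu)\,(\theta-\nu)^{d_i}z_{d_1\dots d_{i-1}}-\chi_2(\theta-\nu)\,z_{d_1\dots d_i},\qquad z_\emptyset=1.
\]
The writing gate $\chi_1$ is smooth, takes values in $[0,1]$, is supported in $(0,1)$, and equals $1$ on $[\delta,1-\delta]$. The erasing gate $\chi_2\ge0$ is smooth, is supported in $(T+2,T+3)$, and has integral $1/\delta$.

Entries bounded by $1$ before writing are bounded by $e$ afterwards, and erasing multiplies them by $e^{-1/\delta}$. So for $-1<\theta-\nu<T+2$ the register differs from $I^\nu$ by $O(\delta)$, uniformly in $\nu$ and $w$. The polynomial does not depend on $\delta$. Choose $\delta$ small enough, and let $\hat X$ be this polynomial evaluated on the registers.
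\end{IEEEproof}

\subsection{Filtering the terms of high degree}

For $i\le p$, the $i$th term of \eqref{V} is read out as $\sum c_{\mu_1\dots\mu_i}(\theta)\hat X_{\mu_1\dots\mu_i}$. For each $R$ and each $i$ with $p<i\le k-1$, we add a cascade of filters, as in the realization of separable kernels \cite{Brockett}. The filters start at zero and are indexed by the poles of the current and later gaps:
\begin{align*}
\frac{d\zeta_{\mu_{p+1}\dots\mu_i}}{d\theta}&=-\mu_{p+1}\zeta_{\mu_{p+1}\dots\mu_i}+w\sum_{\mu_1,\dots,\mu_p}c_{\mu_1\dots\mu_i}(\theta)\,\hat X_{\mu_1\dots\mu_p},\\
\frac{d\zeta_{\mu_l\dots\mu_i}}{d\theta}&=-\mu_l\zeta_{\mu_l\dots\mu_i}+w\sum_{\mu_{l-1}}\zeta_{\mu_{l-1}\dots\mu_i},\qquad p+1<l\le i.
\end{align*}
If $\hat X$ were exact, variation of constants would show that $\sum_{\mu_i}\zeta_{\mu_i}$ is the $i$th term of \eqref{V} with $\hat K_i$ in place of $K_i$. For every $i$, using $\hat X$ instead of $X$ costs $O(L^{2i+p}e^{-L})=O(\eps^k)$.

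The registers use $O(L^{p+1})$ states and the filters use $O(L^{2(k-1-p)})$. This trade-off fixes $p$: we have $p+1=\gamma$, and $2(k-1-p)=2(k-\gamma)\le\gamma$ because $3\gamma\ge2k$.

Collect the registers and the real and imaginary parts of the filters into one vector $z$. It obeys a smooth triangular system $dz/d\theta=\mathcal A(\theta)z+w\mathcal B(\theta,z)$. Let $\hat R(\theta,z)$ be $R(\theta,0)$ plus the real part of the sum of the readouts. By Lemmas~\ref{expsum} and~\ref{store},
\begin{equation}\label{readout}
|\hat R(\theta,z(\theta))-V_R(\theta)|\le C\eps^k\qquad\text{for all }\theta\ge0\text{ and all }|w|\le2\eps.
\end{equation}

\subsection{The macromodel and its error}

In real time, the macromodel is
\begin{equation}\label{model}
\boxed{\ \dot{\hat\theta}=1+a\,\hat Z(\hat\theta,z),\qquad\dot z=\dot{\hat\theta}\,\mathcal A(\hat\theta)z+a\,\mathcal B(\hat\theta,z),\qquad\hat y=\hat Y(\hat\theta,z),\ }
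\end{equation}
with $\hat\theta(0)=0$ and $z(0)=0$. For $k=1$ there is no $z$, we put $\hat R=R(\theta,0)$, and \eqref{model} reduces to \eqref{ppv}.

\begin{theorem}\label{upper}
Let $k\ge1$ and $M\ge1$. There are $C,\eps_0>0$, depending only on $k$ and $M$, such that the following holds for every $\eps\le\eps_0$ and every group satisfying Assumption~\ref{ass}, of any size $N$. The macromodel \eqref{model} has one state if $k=1$, and at most $C\log^{\lceil2k/3\rceil}(1/\eps)$ states if $k\ge2$. Moreover:
\begin{enumerate}
\item[(a)] For every input with $|a|\le\eps$ and all $t\ge0$,
\[
|\theta(t)-\hat\theta(t)|+|y(t)-\hat y(t)|\le C\eps^ke^{C\eps t}.
\]
\item[(b)] For every such input there is a function $\eta(t)$ with $|\eta|\le C\eps^{k+1}$ whose addition to the right-hand side of the phase equation in \eqref{model} gives $\hat\theta=\theta$ and $|y-\hat y|\le C\eps^k$ for all $t\ge0$.
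\item[(c)] Let any finite number of such groups be interconnected by $a_m=\eps\,\Gamma_m(t,y_1,y_2,\dots)$. Suppose that each $\Gamma_m$ is bounded by $1$, measurable in $t$, and $1$-Lipschitz in the outputs for the maximum norm. If every group is replaced by its macromodel, the bound in (a) holds for each of them.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The states were counted above. As long as $|\dot{\hat\theta}-1|\le1/2$, the vector $z$ solves its system in the variable $\hat\theta$ with $w=a/\dot{\hat\theta}$. So \eqref{readout} applies and $|\hat Z|\le C$. Then $|\dot{\hat\theta}-1|\le C\eps$, and by continuity this persists for all time.

For (b), drive $z$ with the true $\theta$ and $w$. By Lemma~\ref{volterra} and \eqref{readout}, $\hat Z-Z$ and $\hat Y-Y$ are $O(\eps^k)$. Take $\eta=a(Z-\hat Z)$.

Part (a) is a special case of (c), so it remains to prove (c). Since $w\,d\theta=a\,dt$, the sum \eqref{V} can be written as
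\[
V_R[\theta,a](t)=R(\theta(t),0)+\sum_{i=1}^{k-1}\int_{0<t_1<\dots<t_i<t}K_i(\theta(t_1),\dots,\theta(t_i),\theta(t))\prod_la(t_l)\,dt_1\cdots dt_i.
\]
Up to $O(\eps^k)$, the true value of $R$ is $V_R[\theta,a]$, and the model value is $V_R[\hat\theta,\hat a]$, where $\hat a$ is the input that the model receives.

By Cauchy's estimate, the first derivatives of $K_i$ also obey \eqref{decay}. Every convex combination of $\theta$ and $\hat\theta$ has speed at least $1/2$. Differentiating along these combinations gives
\[
|V_R[\theta,a]-V_R[\hat\theta,\hat a]|(t)\le C\sup_{[0,t]}\big(|\theta-\hat\theta|+|a-\hat a|\big).
\]
Let $e(t)$ and $d(t)$ be the largest values of $|\theta-\hat\theta|$ and $|y-\hat y|$ over $[0,t]$ and over all groups. Then $|a-\hat a|\le\eps d$, so $d\le C(e+\eps d+\eps^k)$, and hence $d\le C(e+\eps^k)$. In the same way, $|aZ-\hat a\hat Z|\le C\eps(e+\eps^k)$. Thus
\[
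e(t)\le C\eps\int_0^t\big(e(s)+\eps^k\big)\,ds,
\]
and Gronwall's inequality completes the proof.
\end{IEEEproof}

\section{Derivation of the Lower Bound}

\subsection{Competing macromodels}

A \emph{macromodel with $n$ states} is any causal system with a state in $\R^n$, started from a fixed value, that has two properties:
\begin{enumerate}
\item its output at a time $t\ge t_0$ is determined by $t_0$, $t$, the state at $t_0$, and the input on $[t_0,t]$;
\item its state at each time depends continuously on the input, in the supremum norm.
\end{enumerate}
It may be nonlinear and time-varying, and may be designed for the particular group and $\eps$. This includes \eqref{model} and the isostable models mentioned in Section~I.

We shall write a vector of dimension $D^\gamma$ into a group with one input segment, and read any chosen coordinate with a later segment. The Borsuk--Ulam theorem then bounds $n$, as in the theory of nonlinear widths \cite{DHM}.

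Fix $k\ge2$, keep $p=\gamma-1$, and let $D$ be a large integer. Constants now depend only on $k$. A quantity is \emph{moderate} if it is at most $D^{CD}$. We shall use the following consequence of Lagrange interpolation.
\begin{quote}
(E) Each coefficient of a polynomial in a fixed number of variables, of degree at most $k$ in each, is a fixed linear combination of its values on the grid with coordinates in $\{0,1/k,\dots,1\}$.
\end{quote}

\subsection{A group that is hard to abstract}

The group is built from chains of $k$ oscillators. A chain has integer frequencies $d_1,\dots,d_k$, with $(l-1)D<d_l\le lD$, and rates $r_1=1$, $r_{l+1}=r_l+\alpha_l$. Here
\[
\alpha_l=1\quad(l<p),\qquad\alpha_l\in\{1+1/D,\,1+2/D,\dots,2\}\quad(p\le l<k).
\]
The tuple $(d_1,\dots,d_p)$ takes $D^p$ values. The tuple $(\alpha_{p+1},\dots,\alpha_{k-1},d_{p+1},\dots,d_k)$ takes $D^{2(k-p)-1}$ values, which is at least $D^p$ because $3\gamma\le2k+2$. Fix an injection from the first set to the second, and use only chains whose two tuples correspond under it. Such a chain is specified by its \emph{label} $\iota=(\alpha_p,d_1,\dots,d_p)$. The set $\mathcal I$ of labels has $D^\gamma$ elements.

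Let $S$ be an odd $1$-periodic trigonometric polynomial with $S(x)=x+O(x^{k+1})$, such as a truncation of the series for $\frac1{2\pi}\arcsin(\sin2\pi x)$. Put
\[
\sigma=e^{-2\pi kD},\qquad q_1(x)=\sigma\cos2\pi d_1x,\qquad q_l(x)=\frac{\sigma\sin2\pi d_lx}{2\pi d_l}\quad(l\ge2).
\]
All chains share a clock $\dot\phi_0=1$. Given gains $m_1,\dots,m_{k-1},c_2,\dots,c_k\in[0,1]$, and $c_1=m_k=0$, a chain obeys
\begin{equation}\label{chain}
\dot\phi_l=1-r_lS(\phi_l-\phi_0)+c_l\big[S(\phi_{l-1}-\phi_l)+S(\phi_l-\phi_0)\big]+a\,m_l\,q_l(\phi_l).
\end{equation}
For each label, include one chain for every grid value of the gains. Give it the weight $D^{-\gamma}$ times the factor with which that grid point enters the extraction (E) of the coefficient of $m_1\cdots m_{k-1}c_2\cdots c_k$. The output $y$ is the phase of one further oscillator,
\[
\dot y=1-S(y-\phi_0)+\sum_{\text{chains}}\text{weight}\cdot\big[q_k(\phi_k)-q_k(\phi_0)\big].
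\]
The group has $N=O(D^\gamma)$ oscillators.

\begin{lemma}\label{group}
This group has the form \eqref{cps0} and satisfies Assumption~\ref{ass} with a constant $M_k$ that depends only on $k$. For $|a|\le\eps$ we have $y=t+y_1+\dots+y_{k-1}+O(\eps^k)$ uniformly in $t$, where $y_i$ is homogeneous of degree $i$ in $a$. The last term satisfies
\begin{equation}\label{top}
\dot y_{k-1}+y_{k-1}=D^{-\gamma}\sum_{\iota\in\mathcal I}\int_{0<s_1<\dots<s_{k-1}<t}K^\iota(s_1,\dots,s_{k-1},t)\prod_la(s_l)\,ds,
\end{equation}
where
\begin{equation}\label{Kiota}
K^\iota(s_1,\dots,s_k)=\sigma^k\prod_{l=1}^k\cos2\pi d_ls_l\ \prod_{l=1}^{k-1}\frac{e^{-r_l(s_{l+1}-s_l)}-e^{-r_{l+1}(s_{l+1}-s_l)}}{\alpha_l}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Each coupling is a trigonometric polynomial in two phases, and hence a finite sum of products, as \eqref{cps0} requires. We have $|q_l|\le1$ for $|\Imag x|\le1$ and $r_l<2k$, and the absolute values of the weights sum to at most $C$.

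In the locked solution all phases equal $t$. The linearized deviations from $\phi_0$ obey a triangular system of depth $k+1$, with diagonal entries at most $-1$ and bounded absolute row sums. They therefore decay like $Ce^{-(t-s)/2}$. So the assumption holds, with $v_1$ the coordinate vector of the clock. The asymptotic phase is $\theta=\phi_0=t$, so $w=a$, and Lemma~\ref{volterra} gives the expansion of $y$.

With $x_l=\phi_l-t$, equation \eqref{chain} reads
\[
\dot x_l=-r_lx_l+c_lx_{l-1}+a\,m_l\,q_l(t+x_l)+O(\|x\|^{k+1}).
\]
The last term does not affect degrees below $k$, so we drop it. The term of degree $k-1$ in $a$ is then a polynomial of degree at most $k-1$ in each gain, and (E) applies.

Let $E_l$ denote convolution with $e^{-r_lt}$. The coefficient of $c_k$ in $q_k(t+x_k)$ is $q_k'E_kx_{k-1}$. For $2\le l<k$, the coefficient of $m_lc_l$ in $x_l$ is $E_l[a\,q_l'E_lx_{l-1}]$, and $x_{l-1}$ involves neither of these gains. The coefficient of $m_1$ in $x_1$ is $E_1[aq_1]$. The extracted coefficient is therefore
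\[
q_k'\,E_kE_{k-1}\big[a\,q_{k-1}'\,E_{k-1}E_{k-2}\big[\cdots E_2E_1[a\,q_1]\cdots\big]\big],
\]
whose kernel is \eqref{Kiota}.
\end{IEEEproof}

\subsection{Main terms and dual functions}

Put $f_{\beta,d}(s)=e^{\beta s}\cos2\pi ds$, and define
\[
\cF=\{f_{\beta,d}:\beta\in D^{-1}\mathbb Z,\ |\beta|\le2k,\ 1\le d\le kD\},\qquad
\cF_0=\{f_{\beta,d}\in\cF:\beta\in\mathbb Z,\ d\le(p-1)D\}.
\]
Expanding \eqref{Kiota} gives $2^{k-1}$ terms, each a multiple of a product $\prod_lf_{\beta_l,d_l}(s_l)$ of members of $\cF$. The factors in positions $l<p$ lie in $\cF_0$, because $r_1,\dots,r_p$ are integers. The other factors do not, because their frequencies are too high.

The \emph{main term} takes the rate $r_{l+1}$ in every gap $l$. Its exponents are
\[
\beta_1=1+\alpha_1,\qquad\beta_l=\alpha_l\quad(1<l<k),\qquad\beta_k=-r_k.
\]
Write its factors as $f^\iota_1,\dots,f^\iota_k$. Two facts will be needed.
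\begin{enumerate}
\item[(i)] Every other term has a factor that occurs in that position in no main term. Indeed, at the first gap $l$ that takes the rate $r_l$, we get $\beta_l=0$ if $l>1$, and $\beta_1=1$ if $l=1$.
\item[(ii)] The first $p$ main factors determine $\iota$, and so do the last $k-p$. For the latter, the injection recovers $d_1,\dots,d_p$, and $r_k$ then recovers $\alpha_p$.
\end{enumerate}
Let $W=4kD+1$ be the number of values of $\beta$.

\begin{lemma}\label{dual}
Let $f\in\cF$, and let $\Delta\subset[0,1]$ be an interval of length at least $D^{-k}$. There are real functions $\psi$ and $\tilde\psi$, of moderate $C^1$ norm, such that:
\begin{enumerate}
\item $\psi$ is supported in $\Delta$, $\int\psi f=1$, and $\psi$ is orthogonal to every other member of $\cF$ that lies in $\cF_0$ or has the same $\beta$ as $f$;
\item $\tilde\psi$ is a linear combination of the translates $\psi(\cdot-\nu)$, $0\le\nu<W$, with $\int\tilde\psi f=1$, and $\tilde\psi$ is orthogonal to all other members of $\cF$.
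\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Item 1 involves $Q=O(D)$ exponentials $e^{\zeta s}$, with $\zeta=\beta\pm2\pi\mathrm id$. The exponents are $O(D)$ and are at least $1/D$ apart. Let $\psi_0\ge0$ be a fixed smooth bump on $[0,1]$ with integral $1$. Let $s_0$ be the left end of $\Delta$, put $h=D^{-k-2}$, and try
\[
\psi(s)=\sum_{\nu=0}^{Q-1}x_\nu\,\psi_0\Big(\frac{s-s_0}h-\nu\Big).
\]
This is supported in $\Delta$, and
\[
\int\psi\,e^{\zeta s}\,ds=h\,e^{\zeta s_0}\Big(\int_0^1\psi_0(u)e^{\zeta hu}\,du\Big)\sum_\nu x_\nu\,(e^{\zeta h})^\nu,
\]
where the integral in parentheses is close to $1$.

Prescribe the value $1$ at the two exponents of $f$ and $0$ at the others. This is a Vandermonde system whose nodes are close to $1$ and at least $h/(2D)$ apart. By Lagrange's formula its solution is at most $(CD/h)^{Q+1}$, which is moderate. The solution is real by conjugation symmetry.

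For item 2, note that $f_{\beta',d}(s+\nu)=e^{\beta'\nu}f_{\beta',d}(s)$ for integer $\nu$. Choose the coefficients $\tilde x_\nu$ of the translates so that $\sum_\nu\tilde x_\nu e^{\beta'\nu}$ is $1$ when $\beta'$ is the exponent of $f$ and is $0$ otherwise. This Vandermonde system has $W$ bounded nodes at least $1/(CD)$ apart, so its solution is moderate too.
\end{IEEEproof}

The same shift identity lets us translate $\psi$ or $\tilde\psi$ by any integer that is $O(D)$. A moderate rescaling restores the normalization.

\subsection{Writing to the group and reading from it}

\begin{lemma}\label{rw}
For each $\xi\in\R^{\mathcal I}$ with $\|\xi\|=1$ and each $\iota\in\mathcal I$, there are functions $U_1,\dots,U_k$ of moderate $C^1$ norm with the following properties.
\begin{enumerate}
\item $U_1,\dots,U_p$ are supported in $[0,W]$ and do not depend on $\iota$. For $l>p$, $U_l$ is supported in $[(l-p)W,(l-p+1)W]$.
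\item $U_p$ is linear in $\xi$, and the other $U_l$ do not depend on $\xi$.
\item Let $\cY(t)$ be the coefficient of $\omega_1\cdots\omega_{k-1}$ in $y_{k-1}(t)$ under the input $\sum_{l<k}\omega_lU_l$. Then
\[
\Big|\int(U_k-\dot U_k)\,\cY\,dt\Big|\ge D^{-CD}|\xi_\iota|.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $l>p$, let $U_l$ be the function $\tilde\psi$ for $f^\iota_l$, moved to its window.

Divide $[0,1]$ into $D^{p-1}$ equal \emph{bursts}, one for each tuple $(d_1,\dots,d_{p-1})$. Divide each burst into $2p-1$ equal \emph{cells}. Repeat this pattern in each of the first $W$ cycles.

For $l<p$, the main factor in position $l$ depends only on $d_l$, so it is determined by the burst. In cell $l$ of each burst, let $U_l$ have moment $1$ against this factor and be orthogonal to the rest of $\cF_0$. In cell $2p-l$, do the same with moment $-1$. Set $U_l=0$ elsewhere.

Finally, let $U_p=\sum_{\iota'}\xi_{\iota'}\tilde\psi_{\iota'}$. Here $\tilde\psi_{\iota'}$ is built for $f_p^{\iota'}$, with $\Delta$ the middle cell of the burst given by the first $p-1$ frequencies of $\iota'$. The restriction of $U_p$ to any one cell is orthogonal to $\cF_0$. Items 1 and 2 are now clear.

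Integration by parts turns the integral in item 3 into $\int U_k(\dot\cY+\cY)$, which we evaluate from \eqref{top}. Consider one term $\prod_lg_l(s_l)$ of one kernel. Its contribution is a sum over all assignments of $U_1,\dots,U_{k-1}$ to the ordered positions $s_1<\dots<s_{k-1}$.

The windows force each $U_l$ with $l>p$ into position $l$. These functions contribute the factor $1$ if $g_l=f_l^\iota$ for all $l>p$, and $0$ otherwise.

The functions $U_1,\dots,U_p$ occupy different cells. Their integral is therefore a sum, over increasing sequences of cells, of products of cell moments. Since $g_l\in\cF_0$ for $l<p$, the function $U_p$ must take position $p$. The frequency ranges of the positions are disjoint, so each $U_l$ with $l<p$ must then take position $l$.

It remains to evaluate $Q_p(W)$, where $Q_0=1$ and $Q_l(s)=\int_0^sQ_{l-1}\,g_lU_l$. By induction on $l<p$, $Q_l$ vanishes at the ends of each burst and is constant between cells $l$ and $2p-l$. Its value there is $1$ if $g_1,\dots,g_l$ are the main factors of that burst, and $0$ otherwise. Hence $Q_p(W)=\xi_{\iota'}$ if $(g_1,\dots,g_p)=(f_1^{\iota'},\dots,f_p^{\iota'})$ for some $\iota'$, and $Q_p(W)=0$ otherwise.

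By (i), only main terms survive. By (ii), only the main term of $K^\iota$ survives, and $\iota'=\iota$. The integral thus equals $\pm D^{-\gamma}\sigma^k\xi_\iota/\prod_l\alpha_l$.
\end{IEEEproof}

\subsection{The number of states required}

We use the Borsuk--Ulam theorem in the following form \cite{Mat}: a continuous map from the unit sphere of a norm on $\R^d$ into $\R^{d'}$, with $d'<d$, takes the same value at some pair $\xi,-\xi$.

\begin{theorem}\label{lower}
Let $k\ge2$ and $0<\delta<1$. There is $c>0$ such that, for every sufficiently small $\eps$, some CPS \eqref{cps0} has the following property. It has one input, its output is the phase of one oscillator, and it satisfies Assumption~\ref{ass} with $M=M_k$. Every macromodel that achieves
\[
|y(t)-\hat y(t)|\le\eps^{k-1+\delta}\qquad\text{for all }|a|\le\eps\text{ and }0\le t\le\log(1/\eps)
\]
has at least
\[
c\left(\frac{\log(1/\eps)}{\log\log(1/\eps)}\right)^{\lceil2k/3\rceil}
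\]
states.
\end{theorem}
\begin{IEEEproof}
Take the group of Lemma~\ref{group} with $D=\lfloor c_1\log(1/\eps)/\log\log(1/\eps)\rfloor$, where $c_1$ is fixed below. For small $\eps$ we have $kW\le\log(1/\eps)$, so all the windows of Lemma~\ref{rw} lie in the stated time interval. Let $\Lambda$ be a moderate bound on $\sum_{l<k}\sup|U_l|$, valid for all $\xi$ and $\iota$. The inputs
\[
a=\frac\eps\Lambda\sum_{l<k}\omega_lU_l,\qquad\omega_l\in\{0,1/k,\dots,1\},
\]
are then admissible.

Suppose that a macromodel with $n$ states has the stated accuracy and that $(k+1)^pn<D^\gamma$. Its state at time $W$ depends only on $\xi$ and $\omega_1,\dots,\omega_p$. Listing this state for all grid values gives a continuous map from $\{\|\xi\|=1\}$ into $\R^{(k+1)^pn}$. By the Borsuk--Ulam theorem, the whole list agrees at some pair $\pm\xi$. Choose $\iota$ with $|\xi_\iota|=1$.

For every grid value of $\omega$, the macromodel produces the same output for $\xi$ and for $-\xi$ after time $W$. The true outputs therefore differ by at most $2\eps^{k-1+\delta}$ on $[W,kW]$. By Lemma~\ref{group}, the two sums $y_1+\dots+y_{k-1}$ differ there by at most $C\eps^{k-1+\delta}$.

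Apply (E) to the coefficient of $\omega_1\cdots\omega_{k-1}$. Only $y_{k-1}$ contributes to it, and $\cY$ is odd in $\xi$. Hence
\[
(\eps/\Lambda)^{k-1}|\cY(t)|\le C\eps^{k-1+\delta}\qquad(W\le t\le kW).
\]
Item 3 of Lemma~\ref{rw} now gives $1\le D^{C_3D}\eps^\delta$, where $C_3$ depends only on $k$. With $c_1=\delta/(2C_3)$ we have $D^{C_3D}\le\eps^{-\delta/2}$ for small $\eps$, a contradiction. Thus $n\ge D^\gamma/(k+1)^p$.
\end{IEEEproof}

\section{Conclusion}

Fix $k\ge2$ and $M\ge M_k$. Theorems~\ref{upper} and~\ref{lower} show that reproducing the output of a locked group to $O(\eps^k)$ over times of order $1/\eps$ takes
\[
\big(\log(1/\eps)\big)^{\lceil2k/3\rceil+o(1)}
\]
states in the worst case over groups of all sizes. Any accuracy $\eps^s$ with $k-1<s<k$ has the same cost.

The scalar equation of \cite{Roy} achieves $O(\eps)$ with one state. By Theorem~\ref{lower} with $k=2$, no bounded number of states achieves $O(\eps^{1+\delta})$ uniformly in $N$, so that equation has the best order possible at bounded size. For $k=2,3,4,5,6,7$ the exponents are $2,2,3,4,4,5$; in particular, third order has the same exponent as second order. By Theorem~\ref{upper}(c), each macromodel can be built once and then used as a block at the next level of a weakly coupled hierarchy, without loss of order.

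The two bounds differ by a power of $\log\log(1/\eps)$, which we have not removed. The upper bound relies on analyticity and counts states only. Its coefficients must be computed from the full group, and we make no claim about their numerical conditioning. The groups used for the lower bound are feed-forward and specially designed, so particular networks may be much easier to abstract.

\end{document}
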